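\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\ora}[1]{\overrightarrow{#1}}
\newcommand{\ola}[1]{\overleftarrow{#1}}
\newcommand{\olra}[1]{\overleftrightarrow{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\C}{\mathcal{C}}

\title{A short proof of the local convergence of the UIPQ\\ along its geodesic ray}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\textsc{Abstract:}
Dieuleveut proved that the uniform infinite planar quadrangulation (UIPQ),
re-rooted further and further along its leftmost geodesic ray, converges locally
to a gluing of two independent quadrangulations of the half-plane, and that the
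labeled trees coding the two sides converge as well. We give a short proof of
these results. The two corners at which the tree of the UIPQ is re-rooted lie in
two finite subtrees, on opposite sides of its spine. These subtrees can be
replaced by pieces of the two limit trees without changing the law of the UIPQ.
All the convergences then follow from one supermartingale bound and a comparison
of two lists of corners.

\section{Introduction}

The UIPQ is the local limit of large uniform quadrangulations of the sphere. It
was introduced by Krikun \cite{Kri}, following the work of Angel and Schramm
\cite{AS} on triangulations. Curien, M\'enard and Miermont \cite{CMM} constructed
it from an infinite labeled tree, in which the leftmost geodesic ray from the root
is easy to read. Dieuleveut \cite{Die} then identified the local limit of the UIPQ
seen from a distant point of this ray.

The proof in \cite{Die} computes the joint law of three branches of the tree and
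evaluates weighted Green functions, in order to show that the two sides of the ray
become independent. It then passes from trees to maps by estimates in the style of
M\'enard \cite{Men}, which use the convergence of the spine labels to a Bessel
process. More recently, Mourichoux \cite{Mou2} coupled the re-rooted UIPQ with its
limit on balls whose radius is a small multiple of the distance to the root. That
result is quantitatively stronger than local convergence, and we do not recover
it. Its proof goes through spine decompositions, explicit calculations in the
infinite tree and a separate localisation lemma.

Our aim is a direct proof of Dieuleveut's theorems. We condition on the places
where the two relevant subtrees are attached to the spine. The two sides are then
\emph{exactly} independent, and each subtree is \emph{exactly} a piece of the
corresponding limit tree. No joint law has to be computed and no scaling limit is
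needed. For the maps, we code the glued limit by a single list of corners. Once
the corners with large labels are erased, this list agrees on a long interval with
that of the UIPQ.

The limit objects, and the form \eqref{E:chain} of the transition probabilities,
come from \cite{Die}. We claim no novelty for Lemma \ref{L:cut}. It is a discrete
version of a decomposition of the Brownian snake \cite[Section 3]{Mou1}, which
builds on Le Gall \cite{LG} and on Williams' time reversal \cite{Wil}, and discrete
trees are also cut at last passage times in \cite[Section 3]{Mou2}. The first
subtree along a spine with a rare property is used for other couplings by Abraham
and Delmas \cite{AD}. The only results on trees and maps that we use without proof
are formula \eqref{E:w} and the facts from \cite{CMM} recalled below.

\subsection{Well-labeled trees and associated quadrangulations}

\subsubsection{Maps and trees}

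Our maps are rooted and locally finite. A map is determined by its graph and the
clockwise order of the edges around each vertex. Its ball of radius $r$ consists of
the edges with both ends within distance $r$ of the root vertex. Local convergence
means that, for each $r$, this ball is eventually that of the limit. An infinite
planar quadrangulation is a quadrangulation \emph{of the plane} (its faces glue
into a surface homeomorphic to $\mathbb{R}^2$) if and only if it has one end
\cite[Appendix]{CMM}.

A well-labeled tree is a plane tree, rooted at a corner, whose vertices carry
integer labels that differ by at most $1$ along each edge. Balls in trees carry
their labels. We write $|t|$ for the number of edges of $t$, and $\min t$ for its
smallest label. On finite trees with root label $x$, let
\[
\rho_x(t)=\tfrac12\,12^{-|t|}.
\]
This is the law of a Galton--Watson tree with $\mathrm{Geom}(1/2)$ offspring and
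independent label increments, uniform in $\{-1,0,1\}$. By
\cite[Proposition 2.4]{CD}, for $x\ge0$,
\begin{equation}\label{E:w}
w(x):=\rho_x(\min t>0)=\frac{x(x+3)}{(x+1)(x+2)},\qquad
u(x):=1-w(x)=\frac{2}{(x+1)(x+2)}.
\end{equation}
We set $\rho_x^+=\rho_x(\,\cdot\mid\min t>0)$ for $x\ge1$, and
$\rho_x^-=\rho_x(\,\cdot\mid\min t\le0)$ for $x\ge 0$.

Each infinite tree below has a single infinite line of descent $(\s_i)_{i\ge0}$,
its spine. It is described by the labels $S_i$ of the $\s_i$, and by the finite
trees $L_i$ and $R_i$ rooted at $\s_i$ on the left and on the right of the spine.
Its corners $(c_n)_{n\in\Z}$ are listed in clockwise order, $c_0$ being the root
corner. They run through $\dots,R_1,R_0,L_0,L_1,\dots$, and the labels of
consecutive corners differ by at most $1$.

\subsubsection{The Schaeffer correspondence and the UIPQ}

Consider a totally ordered list of corners, each of which belongs to a labeled
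vertex. The \emph{successor} of a corner $c$ with label $x$ is the first corner
after $c$ with label $x-1$, and $c$ is called a \emph{predecessor} of that corner.
Schaeffer's rule draws an arc from each corner to its successor. Going clockwise
around a vertex, one meets its corners in the order of the list. Within a corner,
one meets
\begin{equation}\label{E:order}
\begin{array}{c}
\text{the arcs from its predecessors, from the latest to the earliest,}\\
\text{then the arc to its successor.}
\end{array}
\end{equation}
For the corners of a tree $\theta$, this describes the usual non-crossing drawing
of the arcs. The resulting map, rooted at the arc leaving $c_0$, is denoted by
$\Phi(\theta)$.

In the uniform infinite labeled tree $\theta_\infty$, the sequence $(S_i)$ is a
random walk from $0$ with uniform steps in $\{-1,0,1\}$. Given this walk, the
$L_i$ and $R_i$ are independent, with laws $\rho_{S_i}$. It is shown in
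\cite{CMM} that $Q_\infty=\Phi(\theta_\infty)$ is a quadrangulation of the plane,
and that it is the UIPQ once its root edge is reversed with probability $1/2$.

\subsection{Re-rooting and splitting along the leftmost geodesic ray}

For $k\ge0$, let $e_k$ be the first corner of $\theta_\infty$ with label $-k$ among
$c_0,c_1,\dots$. The arcs $(e_k,e_{k+1})$ form the leftmost geodesic ray $\gamma$.
For $k\ge2$, let $e_{-k+1}$ be the last corner before $c_0$ with label $-k+1$. The
trees $\theta_\infty^{(k)}$ and $\theta_\infty^{(-k+1)}$ are obtained by adding $k$
to all labels and re-rooting at $e_k$ and $e_{-k+1}$ respectively. The map
$Q_\infty^{(k)}$ is $Q_\infty$ re-rooted at $(e_k,e_{k+1})$.

To \emph{cut} a map along an oriented simple path, we double each edge of the path
and split each of its inner vertices in two. One copy keeps the edges on the left
of the path, and the other those on its right. We denote by
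$\ora{Q}_\infty^{(k)}$ and $\ola{Q}_\infty^{(k)}$ the map $Q_\infty$ cut along
$\gamma$, rooted respectively at the right and at the left copy of $(e_k,e_{k+1})$.

\subsection{The limit trees and their quadrangulations}\label{S:limit}

Let $f(x)=x(x+3)(2x+3)$. In the tree $\ora{\theta}$, we have $S_0=0$, and
$(S_i)_{i\ge1}$ is the Markov chain on the positive integers started from $1$ with
transition probabilities
\begin{equation}\label{E:chain}
p(x,y)=\frac{w(x)f(y)}{3f(x)},\qquad |y-x|\le1.
\end{equation}
This is the chain $\tilde X$ of \cite{Die}. Given the spine labels, the subtrees
are independent, $L_i$ has law $\rho_{S_i}$ for $i\ge0$, $R_i$ has law
$\rho^+_{S_i}$ for $i\ge1$, and $R_0$ is a single vertex. The tree $\ola{\theta}$
is the mirror image of an independent copy of $\ora{\theta}$, with $1$ added to
all labels.

Let $\C$ be the list of all the corners of $\ola{\theta}$ followed by all the
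corners of $\ora{\theta}$. Lemma \ref{L:ends} will show that, almost surely, the
labels tend to $+\infty$ on both sides of the junction and are unbounded below at
both outer ends. Consequently:
\begin{itemize}
\item[(a)] between two corners of $\C$, every intermediate label occurs;
\item[(b)] between two corners of $\C$, only finitely many corners have a label
below a given bound;
\item[(c)] arbitrarily low labels occur before and after any corner of $\C$.
\end{itemize}
In particular, each corner of $\C$ has a successor and finitely many predecessors.

Following \cite{Die}, set $\ora{Q}_\infty=\Phi(\ora{\theta})$. To define
$\ola{Q}_\infty$, apply Schaeffer's rule to the corners of $\ola{\theta}$ followed
by new one-corner vertices $\dots,\lambda_1,\lambda_0,\lambda_{-1},\dots$, where
$\lambda_x$ has label $x$, and take $(\lambda_0,\lambda_{-1})$ as the root. Finally,
let $\olra{Q}_\infty$ be the map given by Schaeffer's rule on $\C$, rooted at the
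arc leaving the root corner of $\ora{\theta}$.

Let us check that $\olra{Q}_\infty$ is the gluing of the two other maps. Let $b_x$
be the first corner of $\ora{\theta}$ with label $x\in\Z$. Then $b_0$ is the root
corner and $b_{x-1}$ is the successor of $b_x$, so the arcs $(b_x,b_{x-1})$ form a
bi-infinite path $\bar\gamma$. The only arcs between the two trees come from the
corners of $\ola{\theta}$ that are attached to some $\lambda_x$ in
$\ola{Q}_\infty$, and they end at $b_x$ instead. Since $b_{x+1}$ is the earliest
predecessor of $b_x$ in $\ora{\theta}$, rule \eqref{E:order} places these arcs
exactly between the arc from $b_{x+1}$ and the arc to $b_{x-1}$, in the same order
as around $\lambda_x$. They are therefore the edges on the left of $\bar\gamma$.
Thus \emph{cutting $\olra{Q}_\infty$ along $\bar\gamma$ gives $\ora{Q}_\infty$ on
the right and $\ola{Q}_\infty$ on the left}, with $\lambda_x$ as the left copy of
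$b_x$, and with the two copies of the root edge as roots.

\subsection{Main results}

The following statements are Theorems 1.4 and 1.5 of \cite{Die}. All convergences
are in distribution for the local topology, as $k\to\infty$.

\begin{thm}\label{T:trees}
The pair $(\theta_\infty^{(k)},\theta_\infty^{(-k+1)})$ converges to the pair of
independent trees $(\ora{\theta},\ola{\theta})$.
\end{thm}

\begin{thm}\label{T:maps}
We have
\[
\bigl(\ora{Q}_\infty^{(k)},\ola{Q}_\infty^{(k)},Q_\infty^{(k)}\bigr)
\longrightarrow
\bigl(\ora{Q}_\infty,\ola{Q}_\infty,\olra{Q}_\infty\bigr).
\]
Almost surely, $\ora{Q}_\infty$ and $\ola{Q}_\infty$ are quadrangulations of the
half-plane with geodesic boundaries, and their gluing $\olra{Q}_\infty$ is a
quadrangulation of the plane.
\end{thm}

Section \ref{S:pieces} identifies the law of finite pieces of $\ora{\theta}$.
Section \ref{S:trees} inserts these pieces into $\theta_\infty$ and proves Theorem
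\ref{T:trees}. Section \ref{S:maps} derives Theorem \ref{T:maps} from the same
coupling.

\section{Finite pieces of $\protect\ora{\theta}$}\label{S:pieces}

In this section, $S_i$, $L_i$ and $R_i$ refer to $\ora{\theta}$. For $n\ge0$, remove
the edge between $\s_n$ and $\s_{n+1}$, and let $\ora{\theta}[n]$ be the finite
component, rooted at the corner where this edge was attached. Its contour runs
through $R_n,\dots,R_0,L_0,\dots,L_n$. In particular, its first corner with label
$0$ is the root corner of $\ora{\theta}$. For $m\ge0$, let
$N_m=\sup\{n:S_n=m\}$.

\begin{lem}\label{L:cut}
For $m\ge1$, we have $\sum_n\PP(S_n=m)=\frac{3}{10}(2m+3)$. For $m\ge0$, the time
$N_m$ is almost surely finite, and $\ora{\tau}_m:=\ora{\theta}[N_m]$ has law
$\rho_m^-$.
\end{lem}

\begin{proof}
For $m=0$, we have $N_0=0$ and $\ora{\tau}_0=L_0$, as required. Let $m\ge1$, and let
$t$ be a finite tree with root label $m$ and $\min t\le0$. Let $v$ be its first
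vertex with label $0$ in contour order, $n$ the height of $v$, and
$x_0=0,x_1=1,\dots,x_n=m$ the labels on the path from $v$ to the root. The tree
$t$ consists of this path, of $n$ trees with positive labels on its left, of the
tree of descendants of $v$, and of $n$ trees on its right. These $2n+1$ trees have
$|t|-n$ edges in total.

The equality $\ora{\theta}[j]=t$ requires $j=n$. For $j=n$, it means that
$S_i=x_i$ for $i\le n$, and that $R_1,\dots,R_n,L_0,\dots,L_n$ are these $2n+1$
trees. Hence
\begin{align}
\PP\bigl(\ora{\theta}[n]=t\bigr)
&=\prod_{i=1}^{n-1}\frac{w(x_i)f(x_{i+1})}{3f(x_i)}\cdot
\prod_{i=1}^{n}\frac{1}{w(x_i)}\cdot\frac{12^{-(|t|-n)}}{2^{2n+1}}\nonumber\\
&=\kappa_m\,\rho_m(t),\qquad\text{where }\kappa_m=\frac{3f(m)}{f(1)w(m)}.
\label{E:piece}
\end{align}
Summing over $t$ gives
$\sum_n\PP(S_n=m)=\kappa_m u(m)=\frac3{10}(2m+3)$. These sums are finite, so
$S_n\to\infty$ almost surely. The chain therefore visits every $m$, and has a last
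visit there.

Let $\varepsilon_m$ be the probability that the chain started from $m$ never
returns to $m$. By \eqref{E:piece} and the Markov property at time $n$,
\[
\PP(\ora{\tau}_m=t)=\varepsilon_m\kappa_m\,\rho_m(t).
\]
The law of $\ora{\tau}_m$ is thus proportional to $\rho_m^-$, hence equal to it.
\end{proof}

We can now justify the description of the labels used in Section \ref{S:limit}.
The statement for $\ola{\theta}$ follows by reflection.

\begin{lem}\label{L:ends}
Almost surely, the labels of the corners $c_n$ of $\ora{\theta}$ tend to $+\infty$
as $n\to-\infty$, and are unbounded below as $n\to+\infty$.
\end{lem}

\begin{proof}
Fix $r\ge1$. As $m\to\infty$, we have
$\rho_m^+(\min t\le r)=(u(m-r)-u(m))/w(m)=O(m^{-3})$. By Lemma \ref{L:cut}, the
expected number of indices $i\ge1$ with $\min R_i\le r$ is
\[
\sum_{m\ge1}\tfrac3{10}(2m+3)\,\rho_m^+(\min t\le r)<\infty.
\]
This proves the first claim. Next, $\ora{\tau}_m$ contains the label $-r$ with
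probability $u(m+r)/u(m)$, which tends to $1$ as $m\to\infty$. So $\ora{\theta}$
almost surely contains this label, necessarily on the left of its spine.
\end{proof}

For $m\ge1$, let $\ola{\tau}_m$ be obtained in the same way by cutting
$\ola{\theta}$ just above its last spine vertex with label $m$. Since $\rho_m$ is
invariant under reflection, $\ola{\tau}_m$ has law
$\rho_m(\,\cdot\mid\min t\le1)$. Its last corner with label $1$ is the root corner
of $\ola{\theta}$.

\section{Joint convergence of $(\theta_\infty^{(k)},\theta_\infty^{(-k+1)})$}
\label{S:trees}

From now on $k\ge2$, and we add $k$ to all the labels of $\theta_\infty$. This does
not affect $Q_\infty$. The notation $S_i,L_i,R_i$ refers to the shifted tree, so
that $S_0=k$. Set
\[
I=\min\{i:\min L_i\le0\},\qquad J=\min\{j:\min R_j\le1\}.
\]
These indices are finite because the walk $(S_i)$ hits $0$, and we have $S_I\ge0$
and $S_J\ge1$. The corner $e_k$ is the first corner of $L_I$ with label $0$, and
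$e_{-k+1}$ is the last corner of $R_J$ with label $1$.

\subsection{The labels between the two subtrees}

Let $\mu_k$ be the minimum of $S_I$, of $S_J$, and of all the labels in the trees
$L_i$, $i<I$, and $R_j$, $j<J$. Note that $\mu_k\le k$.

\begin{lem}\label{L:mu}
As $k\to\infty$, we have $\mu_k\to\infty$ in probability.
\end{lem}

\begin{proof}
The right side of the tree is the mirror image of the left side in law, and the
threshold $1$ becomes $0$ after a shift of the labels. It is therefore enough to
treat $S_I$ and the trees $L_i$, $i<I$.

By \eqref{E:w}, for $x\ge1$,
\[
w(x)\,\frac{u(x-1)+u(x)+u(x+1)}{3}=w(x)\,\frac{2}{x(x+3)}=u(x),
\]
and $w(0)=0$. Hence $u(S_n)\mathbf 1_{\{I\ge n\}}$ is a nonnegative supermartingale
for the filtration $\sigma(S_0,\dots,S_n,L_0,\dots,L_{n-1})$. Since $u$ is
decreasing, the maximal inequality gives
\[
\PP(S_I\le M)\le u(k)/u(M)\qquad\text{for all }M\ge0.
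\]
Thus $S_I\to\infty$ in probability.

Now fix $r\ge1$, take $k>r$, and let $I'=\min\{i:\min L_i\le r\}$. The same bound,
with labels shifted by $-r$, shows that $S_{I'}\to\infty$ in probability. Given the
spine labels and $I'$, the tree $L_{I'}$ has law
$\rho_{S_{I'}}(\,\cdot\mid\min t\le r)$. By bounded convergence,
\[
\PP(I'=I)=\PP(\min L_{I'}\le0)=\EE\left[\frac{u(S_{I'})}{u(S_{I'}-r)}\right]
\longrightarrow1.
\]
When $I'=I$, all the labels in the trees $L_i$, $i<I$, exceed $r$.
\end{proof}

\subsection{The coupling and the proof of the convergence}\label{S:coupling}

Condition on the spine labels, on $I$ and $J$, and on all the subtrees other than
$L_I$ and $R_J$. Then $L_I$ and $R_J$ are independent, with laws $\rho^-_{S_I}$ and
$\rho_{S_J}(\,\cdot\mid\min t\le1)$. Take $(\ora{\theta},\ola{\theta})$ independent
of $\theta_\infty$, and
\[
\text{replace $L_I$ by $\ora{\tau}_{S_I}$ and $R_J$ by $\ola{\tau}_{S_J}$.}
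\]
By Lemma \ref{L:cut}, this leaves the law of the tree unchanged. It does not modify
$I$, $J$ or $\mu_k$. Call the new tree $\hat\theta_k$. In the rest of the paper,
all the re-rooted trees and maps of index $k$ are built from $\hat\theta_k$, and
the same pair $(\ora{\theta},\ola{\theta})$ is used for every $k$.

The two limit trees are cut at heights at least $S_I$ and $S_J-1$, because their
spine labels start from $0$ and $1$ and increase by at most $1$ at each step.
Therefore:
\begin{equation}\label{E:same}
\begin{array}{c}
\text{every vertex of $\ora{\theta}$ or $\ola{\theta}$ of height less than
$\mu_k-1$ is a vertex of $\hat\theta_k$,}\\
\text{with the same label, the same edges and the same corners.}
\end{array}
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:trees}]
In $\hat\theta_k$, the corners $e_k$ and $e_{-k+1}$ are the root corners of
$\ora{\theta}$ and $\ola{\theta}$. Fix $h\ge 1$. By \eqref{E:same}, on the event
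$\{\mu_k>h+1\}$, the balls of radius $h$ in $\theta_\infty^{(k)}$ and
$\theta_\infty^{(-k+1)}$ are those of $\ora{\theta}$ and $\ola{\theta}$. By Lemma
\ref{L:mu}, the probability of this event tends to $1$.
\end{proof}

\section{Convergence of the associated quadrangulations}\label{S:maps}

We keep the coupling of Section \ref{S:coupling}. Theorem \ref{T:maps} rests on the
following statement, whose proof is deterministic once (a), (b) and (c) hold.

\begin{prop}\label{P:balls}
For every $r\ge1$, there is an almost surely finite random variable $H$, depending
only on $r$ and $(\ora{\theta},\ola{\theta})$, such that on the event
$\{\mu_k>H\}$, the balls of radius $r$ in $Q_\infty^{(k)}$,
$\ora{Q}_\infty^{(k)}$ and $\ola{Q}_\infty^{(k)}$ are respectively those of
$\olra{Q}_\infty$, $\ora{Q}_\infty$ and $\ola{Q}_\infty$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{T:maps}]
Since $H$ does not depend on $k$, Lemma \ref{L:mu} gives $\PP(\mu_k>H)\to1$. This
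proves the convergence.

It remains to identify the topology of the limits. Two neighbors in
$\ora{\theta}$ or $\ola{\theta}$ are within distance $2$ in $\olra{Q}_\infty$.
Indeed, if their labels are equal, they have consecutive corners with a common
successor, and otherwise a corner of one is the successor of a corner of the
other. As some arcs join the two trees, $\olra{Q}_\infty$ is connected. It is a
local limit of planar quadrangulations, so it is an infinite planar
quadrangulation.

Now remove a finite set of vertices. By local finiteness, this destroys only
finitely many of the above paths of length at most $2$. Each tree has one end, so
all but finitely many of its vertices remain in a single component. Infinitely many
arcs join the two trees, so this component is the same for both. Hence
$\olra{Q}_\infty$ has one end, and is a quadrangulation of the plane. Labels change
by exactly $1$ along each arc, so $\bar\gamma$ is a bi-infinite geodesic. It cuts
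the plane into two half-planes, which are $\ora{Q}_\infty$ and $\ola{Q}_\infty$ by
Section \ref{S:limit}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:balls}]
Let $B$ be the finite set of vertices within distance $r$ of the root vertex of
$\olra{Q}_\infty$. Their labels lie in $[-r,r]$. By (c), we can choose a corner
$\alpha$ of $\ola{\theta}$ and a corner $\beta$ of $\ora{\theta}$, both with labels
less than $-r$, such that all the corners of the vertices of $B$ lie between
$\alpha$ and $\beta$ in $\C$. Take the last such $\alpha$ and the first such
$\beta$. Let $W$ be the list of the corners of $\C$ from $\alpha$ to $\beta$,
inclusive, with label at most $r+1$. It is finite by (b). Set
\[
H=\max\bigl(r+1,\ 1+\text{the largest height of a corner of $W$ in its tree}\bigr),
\]
and assume that $\mu_k>H$.

By \eqref{E:same}, the corners of $W$ are corners of $\hat\theta_k$, and each vertex
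of $B$ has the same corners in $\hat\theta_k$ as in $\C$. From $\alpha$ to $\beta$,
the contour of $\hat\theta_k$ follows an interval of corners of $\ola{\theta}$,
then corners with labels at least $\mu_k>r+1$, then an interval of corners of
$\ora{\theta}$. Hence $W$ is also the list of the corners of $\hat\theta_k$ from
$\alpha$ to $\beta$ with label at most $r+1$.

Let $c$ be a corner of a vertex of $B$, with label $x\in[-r,r]$. Property (a) holds
both in $\C$ and in the contour of $\hat\theta_k$. In either list, the label $x-1$
occurs after $c$ and no later than $\beta$. Likewise, a corner with label $x+1$
located before $\alpha$ has its successor before $\alpha$, so it is not a
predecessor of $c$. The successor and the predecessors of $c$ thus belong to $W$,
and they are found by applying Schaeffer's rule to $W$ alone. By \eqref{E:order},
each vertex of $B$ has the same arcs, with the same endpoints and in the same
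cyclic order, in $Q_\infty^{(k)}$ and in $\olra{Q}_\infty$. Both maps are rooted at
the arc leaving $b_0=e_k$. By induction on the distance to the root, their balls of
radius $r$ coincide and have vertex set $B$.

Finally, let $|x|\le r+1$. The corner $b_x$ belongs to $W$. Since the labels between
the root of $\hat\theta_k$ and $L_I$ exceed $r+1$, it is the first corner with label
$x$ after this root, that is, $b_x=e_{k-x}$. So $\gamma$ and $\bar\gamma$ use the
same arcs at every vertex of $B$. The origin of $\gamma$ has label $k>r$ and is not
in $B$. Cutting along $\gamma$ and cutting along $\bar\gamma$ therefore have the
same effect at every vertex of $B$. A path in a cut map projects to a path of the
same length in the uncut map, so the balls of radius $r$ around the two copies of
the root contain only copies of vertices of $B$. These balls are thus the same in
the two cut maps. By Section \ref{S:limit}, they are the balls of $\ora{Q}_\infty$
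on the right and of $\ola{Q}_\infty$ on the left.
\end{proof}

\end{document}
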